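\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{Golden-Ratio EFX and Efficient Allocations of Bivalued Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how closely an efficient allocation of indivisible chores can approach envy-freeness up to any chore (EFX) when every cost is $1$ or $k$. Exact EFX is incompatible with Pareto optimality (PO) in this setting. The best known approximation factor is $2-1/k$, which tends to the factor $2$ known for arbitrary additive costs.

Our first result lowers the factor to the golden ratio $\varphi\approx1.618$. For every $k\ge2$ and any number of agents and chores, we compute in strongly polynomial time an allocation that is $\varphi$-EFX, envy-free up to one chore (EF1), and fractionally PO. The same allocation is $(1+(\Delta-1)/k)$-EFX if the chores that cost $1$ to someone can be given to such agents, at most $\Delta\ge2$ to each.

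Our second result shows that the latter bound is optimal for $\Delta=2$ and $k\ge3.8$, and that no factor below $1.263$ is compatible with PO for all $k$. The existence of exact EFX allocations for all bivalued instances remains open.
\end{abstract}

\section{Introduction}

A division of chores should be fair to the agents who perform them, and it should not waste their effort. For indivisible chores, the usual fairness requirements allow an agent to envy another as long as the envy vanishes when one chore is dropped from her own bundle. Envy-freeness up to one chore (EF1) asks this for \emph{some} chore. Envy-freeness up to any chore (EFX) asks it for \emph{every} chore. The usual efficiency requirements are Pareto optimality (PO) and its fractional strengthening (fPO).

Garg, Murhekar and Qin~\cite{GMQ22} and, independently, Ebadian, Peters and Shah~\cite{EPS22} showed how to compute an EF1+PO allocation for \emph{bivalued} instances, in which all costs lie in $\{1,k\}$. The first of these papers asks whether EFX can be achieved in the same setting. The difference between the two notions is large. In an EF1 allocation, an agent who drops a cheap chore may still prefer another bundle by a factor of $k$.

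Mahara~\cite{Mah26} has since proved that EF1+fPO allocations exist for all additive costs, but the question about EFX has proved harder. He and Tao~\cite{HT26} showed that EFX allocations can fail to exist with three cost values, and that with two values every EFX allocation can be Pareto dominated. An efficient rule must therefore settle for $\alpha$-EFX, where the remaining envy is bounded by a factor $\alpha$. For bivalued chores, 3-EFX+PO was obtained in~\cite{GMQ25}, and Lin, Wu and Zhou~\cite{LWZ25} improved this to $(2-1/k)$-EFX+fPO. To our knowledge, no better factor is known for all bivalued instances with a given $k>2$, even without efficiency. As $k$ grows, this factor tends to $2$, which is achievable for arbitrary additive costs~\cite{GM26}.

We show that bivalued instances allow a factor well below $2$, with no loss of EF1 or of efficiency. Let $\varphi=(1+\sqrt5)/2$. Let $\Delta\ge2$ be the least integer such that the chores costing $1$ to someone can be given to agents for whom they cost $1$, at most $\Delta$ to each.

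\begin{result}
For every bivalued instance with $k\ge2$, an allocation that is EF1, fPO and $\min\{\varphi,\,1+(\Delta-1)/k\}$-EFX can be computed in strongly polynomial time.
\end{result}

For $k<2$ the factor of~\cite{LWZ25} is below $3/2$. Hence every bivalued instance has a $\varphi$-EFX+fPO allocation, computable in polynomial time. Our factor is smaller than $2-1/k$ for all $k>\varphi^2\approx2.618$, and it tends to $1$ when $k$ is large compared with $\Delta$.

We complement this with a quantitative form of the impossibility result of He and Tao.

\begin{result}
For every $k>3$ there is an instance with $\Delta=2$ in which no PO allocation is $\alpha$-EFX for any $\alpha<\min\{k/3,\,1+1/k\}$.
\end{result}

The two results together fall short of a full answer to the question of~\cite{GMQ22}. We do not decide whether exact EFX allocations exist for all bivalued instances. We also do not determine the best factor compatible with PO, which we place between $1.263$ and $1.619$.

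\subsection{Further related work}

Exact EFX is known for bivalued chores with four agents, and for any number of agents when $k\le2$~\cite{HT26}. It is compatible with fPO for three agents~\cite{GMQ23}, and with PO when $k=2$~\cite{LWZ25}. For any number $n$ of agents, Zhou and Wu~\cite{ZW24} find a partial EFX allocation that omits at most $n-1$ chores. For general additive costs, EFX allocations exist when there are at most $2n$ chores~\cite{KMS25}, and $(3+\varepsilon)$-EFX allocations can be computed in polynomial time~\cite{Mur26,QFLLC26}.

Several of our tools have precedents. Ordering agents in groups and raising the prices of the highest groups by a factor of $k$ comes from~\cite{GMQ22,EPS22}. Our groups are the canonical partition of a balanced assignment~\cite{HLLT06,FM22}. Letting an envious agent hand over an expensive chore in exchange for cheap ones is the chore swap of~\cite{KMS25,GMQ25,GM26,LWZ25}. A swap of this kind merges two bundles, which is the source of the factor $2$. We avoid it with two new ingredients: a distribution of expensive chores that confines all serious envy to one group, and a procedure that repairs this group one chore at a time.

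\section{Preliminaries}

\paragraph{Problem instance.} There is a set $N$ of $n$ agents and a set $M$ of $m$ indivisible chores. Agent $i$ has an additive cost function $c_i$ with $c_i(j)\in\{1,k\}$ for all $j\in M$. A chore is \emph{small} for $i$ if it costs her $1$, and \emph{large} otherwise. Let $S_i$ be the set of chores that are small for $i$, let $L=\bigcup_iS_i$, and let $H=M\setminus L$.

An \emph{assignment} is a partition $(T_i)_{i\in N}$ of $L$ with $T_i\subseteq S_i$ for all $i$. The \emph{load} of $i$ is $d_i=|T_i|$. Thus $\Delta$ is the least integer $\Delta\ge2$ for which some assignment has all loads at most $\Delta$.

\paragraph{Fairness notions.} An allocation $\x=(\x_1,\dots,\x_n)$ is a partition of $M$. Agent $i$ is \emph{EF1 towards} $h$ if $\x_i=\emptyset$ or $c_i(\x_i\setminus j)\le c_i(\x_h)$ for some $j\in\x_i$. She is \emph{$\alpha$-EFX towards} $h$ if $c_i(\x_i\setminus j)\le\alpha\,c_i(\x_h)$ for all $j\in\x_i$. An allocation has one of these properties if every ordered pair of agents has it. EFX means $1$-EFX.

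\paragraph{Pareto optimality.} An allocation $\y$ dominates $\x$ if $c_i(\y_i)\le c_i(\x_i)$ for all $i$, with at least one strict inequality. An allocation is PO if no allocation dominates it, and fPO if no fractional allocation does. We use the standard price certificate.

\begin{lemma}\label{lem:fpo}
Suppose there are weights $w_i>0$ and prices $p_j$ with $p_j\le w_ic_i(j)$ for all $i$ and $j$, and with equality whenever $j\in\x_i$. Then $\x$ is fPO.
\end{lemma}
\begin{proof}
Every fractional allocation $\y$ has $\sum_iw_ic_i(\y_i)\ge\sum_jp_j=\sum_iw_ic_i(\x_i)$, so it cannot dominate $\x$.
\end{proof}

\section{EF1, $\varphi$-EFX and fPO allocations}

\begin{theorem}\label{thm:main}
Given a bivalued instance with $k\ge2$, an allocation that is EF1, fPO and $\alpha$-EFX, where $\alpha=\min\{\varphi,\,1+(\Delta-1)/k\}$, can be computed in strongly polynomial time.
\end{theorem}

Throughout this section, let
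\[
q=\min\{\Delta,\ \lfloor k/\varphi\rfloor+1\}.
\]
We have $2\le q\le k$. Indeed, $q=2$ when $2\le k<2\varphi$, and $k/\varphi+1\le k$ when $k\ge\varphi^2$. Since $\varphi=1+1/\varphi$, we also have
\begin{equation}\label{eq:q}
1+\frac{q-1}{k}\le\alpha,\qquad\text{and if $q<\Delta$, then }\ q-1\le\frac k\varphi<q\ \text{ and }\ \alpha=\varphi .
\end{equation}

\subsection{Obtaining the groups}

\begin{lemma}\label{lem:groups}
In $\mathsf{poly}(n,m)$ time one can find an assignment, a partition of $N$ into groups $N_1,\dots,N_R$, and integers $\Delta\ge\beta_1>\dots>\beta_R\ge0$ such that:
\begin{enumerate}
\item[(i)] every agent of $N_r$ has load $\beta_r$ or $\beta_r-1$;
\item[(ii)] every chore assigned within $N_r$ is large for all agents of $N_{r+1},\dots,N_R$.
\end{enumerate}
Moreover, $\Delta=\max\{2,\beta_1\}$.
\end{lemma}
\begin{proof}
Start from any assignment. Draw an arc from $i$ to $h$ if $T_i\cap S_h\neq\emptyset$. While some directed path leads from an agent of load $d$ to an agent of load at most $d-2$, pass one chore along each of its arcs. This lowers $\sum_id_i^2$, so it happens at most $m^2$ times.

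Let $\beta_1$ be the largest load, and let $N_1$ consist of the agents of that load and all agents reachable from them. Their loads are at least $\beta_1-1$, and no arc leaves $N_1$. Remove $N_1$ and repeat. This gives (i) and (ii). Every assignment must give the chores now held by $N_1$ to agents of $N_1$. These chores number more than $(\beta_1-1)|N_1|$, so no assignment has maximum load below $\beta_1$.
\end{proof}

\subsection{Overview of the algorithm}

Algorithm~\ref{alg:main} starts from the assignment of Lemma~\ref{lem:groups} and \emph{raises} some initial groups $N_1,\dots,N_r$. The \emph{fillers} are the chores of $H$ together with the chores assigned to raised agents. By Lemma~\ref{lem:groups}(ii), every filler is large for every unraised agent.

In the final allocation each agent $i$ holds some number $f_i$ of fillers. An unraised agent holds $T_i$ as well. A raised agent holds only fillers, all taken from her own set $T_i$.

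The \emph{level} $\ell_i$ of an unraised agent $i\in N_r$ is $\beta_r$. The level of a raised agent is $0$. From now on, a \emph{group} is the set of all agents of one level, and the \emph{top} group is the one of highest level. An unraised agent of level $0$ has $S_i=\emptyset$, by Lemma~\ref{lem:groups}(ii).

We hand out the fillers as if each of them cost $q$ rather than $k$. This favours giving them to groups of low level, whose members regard the chores of higher groups as large. Filler counts will be constant on every group but one. That group is then repaired by Algorithm~\ref{alg:balance}.

\begin{algorithm}[ht]
\caption{Computing an EF1, $\alpha$-EFX and fPO allocation}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the assignment and groups of Lemma~\ref{lem:groups}
\State Fill the slots \Comment{Section~\ref{sec:fill}}
\While{the top group has level at least $2$ and none of its slots is filled}
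\State Raise the top group, and fill the slots afresh
\EndWhile
\If{a group $K$ of level $\beta\ge1$ is split, with filler counts $f$ and $f+1$}
\If{$\beta\le q$} run $\mathsf{Balance}(K,0)$
\ElsIf{$f=0$} run $\mathsf{Balance}(K,z)$, where $z=\lceil(k+\beta-1)/\varphi-k\rceil$
\EndIf
\EndIf
\State Give each raised agent $i$ any $f_i$ chores of $T_i$
\State Give each unraised agent $i$ the set $T_i$ and $f_i$ of the remaining fillers
\end{algorithmic}
\end{algorithm}

\subsection{Distributing the fillers}\label{sec:fill}

Agent $i$ has \emph{slots} $(i,0),(i,1),\dots$, and slot $(i,t)$ has \emph{key} $tq+\ell_i$. We order the slots by increasing key, and slots of equal key by increasing level. Remaining ties are broken as follows.
\begin{itemize}
\item At a positive level, agents of smaller load come first.
\item At level $0$, unraised agents come first, followed by raised agents in decreasing order of load.
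\end{itemize}
Any further ties follow a fixed order of the agents. To \emph{fill the slots}, we mark as many initial slots as there are fillers. Then $f_i$ is the number of filled slots of $i$.

For each $t$, the slots $(i,t)$ of one group are consecutive in the order. So filler counts within a group differ by at most one, and they differ in at most one group, which we call \emph{split}.

We first check that raised agents have enough chores of their own.

\begin{lemma}\label{lem:raised}
When the loop of Algorithm~\ref{alg:main} ends, every raised agent $i$ has $f_i\le d_i$.
\end{lemma}
\begin{proof}
Let $N_r$ be the last group raised, and write $\beta=\beta_r\ge2$. Call a slot \emph{old} if it was filled just before $N_r$ was raised. Old slots belong to agents outside $N_r$ and have key at most $\beta$. The number of fillers is now the number of old slots plus $\sum_{h\in N_r}d_h$.

Let $i$ be raised. Then $d_i\ge\beta-1$, and $d_i\ge\beta$ if $i\notin N_r$. We show that the following slots all precede $(i,d_i)$ in the final order.

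\emph{The slots $(h,t)$ with $h\in N_r$ and $t<d_h$.} Here $t\le\beta-1\le d_i$. Either $t<d_i$ and the key is smaller, or $t=d_i<d_h$ and the tie is broken in favour of $h$.

\emph{The old slots.} The key of $(i,d_i)$ is $qd_i\ge2(\beta-1)\ge\beta$. A tie with an old slot requires $q=\beta=2$ and $d_i=1$. An old slot of key $2$ then belongs to an agent of level $0$, since agents of level $1$ have odd keys. That agent is unraised, or was raised earlier and has load at least $2$. Either way she comes first.

These slots are as many as the fillers, so $(i,d_i)$ is not filled.
\end{proof}

For a group $G$, let $\ell_G$ be its level, and let $f^-_G$ and $f^+_G$ be its smallest and largest filler counts.

\begin{lemma}\label{lem:slots}
When the loop ends, either every agent is due to receive at most one chore, or all agents have level $0$, or the following hold.
\begin{enumerate}
\item[(i)] The top group has $f^+_G\ge1$, and every other group has $f^-_G\ge1$.
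\item[(ii)] For any two groups $G$ and $G'$,
\[
(f^+_G-1)q+\ell_G\ \le\ f^-_{G'}\,q+\ell_{G'},
\]
and the inequality is strict if $\ell_G>\ell_{G'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the top group has positive level. If none of its slots is filled, its level is $1$, and all filled slots have key $0$. Then every agent is due at most one chore. Otherwise some slot $(i,0)$ of the top group is filled. So are the slots $(h,0)$ of all other groups, which have smaller keys. This gives (i). In (ii), the left side is the key of a filled slot and the right side is the key of an unfilled one. If they are equal, the filled slot cannot have the higher level.
\end{proof}

\subsection{Balancing the split group}

Suppose a group $K$ of level $\beta\ge1$ is split. Call its agents \emph{light} if they have $f$ fillers, and \emph{heavy} if they have $f+1$. Let $a$ be the smallest load of a light agent at this point. By Lemma~\ref{lem:groups}(i) and our tie-breaking rule,
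\begin{equation}\label{eq:start}
\beta-1\ \le\ \text{every heavy load}\ \le\ a\ \le\ \text{every light load}\ \le\ \beta .
\end{equation}

Say that agent $i$ \emph{covers} agent $h\ne i$ if $T_h\subseteq S_i$. If $i$ does not cover $h$, then $T_h$ costs her at least $d_h+k-1$, which makes up for a missing filler. So the danger is a heavy agent who covers a light one.

Algorithm~\ref{alg:balance} moves such an agent's load to the light agents, one unit at a time, but never takes it below a floor $z$. It keeps the light loads within one of each other. Agents that can no longer take part are frozen together with everyone who covers them.

\begin{algorithm}[ht]
\caption{$\mathsf{Balance}(K,z)$}\label{alg:balance}
\begin{algorithmic}[1]
\State Declare all agents of $K$ active
\While{some light agent is active and the least load $y$ of such an agent satisfies $y<k+z$}
\State On the active agents, draw an arc $i\to h$ whenever $h$ is light and $i$ covers $h$
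\State $Z\gets$ the active agents with a path, possibly of length $0$, to a light agent of load $y$
\If{$Z$ contains a heavy agent of load greater than $z$}
\State Shift along a simple path from this agent to a light agent of load $y$
\Else
\State Freeze the agents of $Z$ \Comment{They are no longer active}
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

A \emph{shift} along $h_0\to h_1\to\dots\to h_r$ works as follows. Let $s\ge1$ be the load of the heavy agent $h_0$.
\begin{itemize}
\item Agent $h_0$ keeps her $s$ chores and becomes light.
\item Each of $h_1,\dots,h_{r-1}$ keeps $s$ of her original chores and passes the others to her predecessor.
\item Agent $h_r$ keeps $s-1$ chores, passes the other $y-s+1$ to her predecessor, and becomes heavy.
\end{itemize}
Filler counts follow the new labels. Every chore moves to an agent for whom it is small. For $t<r$, agent $h_{t-1}$ ends with the former load of $h_t$, while $h_{r-1}$ ends with load $y+1$. So, as multisets, the loads change in just two ways: one light load rises from $y$ to $y+1$, and one heavy load falls from $s$ to $s-1$.

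We say that $K$ is \emph{altered} if at least one shift takes place.

\begin{lemma}\label{lem:balance}
Let $0\le z\le\beta-1$ be an integer. $\mathsf{Balance}(K,z)$ ends after at most $m+n$ iterations and preserves the number of light agents. At the end:
\begin{enumerate}
\item[(i)] light loads are at least $a$, and heavy loads are at most $a$;
\item[(ii)] if a light agent $i$ covers a light agent $h$, then $d_i\le d_h+1$;
\item[(iii)] if a heavy agent $i$ with $d_i>z$ covers a light agent $h$, then $d_h\ge k+z$;
\item[(iv)] if $K$ is altered, then $z+1\le a<k+z$, all light loads are less than $k+z+1$, and all heavy loads are at least $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shifts only raise light loads and lower heavy loads. So (i) holds throughout by~\eqref{eq:start}. In particular $s\le a\le y$, and shifts are well defined. Every iteration lowers the total heavy load or freezes an agent, which bounds the number of iterations.

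Active light agents have load $y$ or $y+1$ at the start. Both kinds of step preserve this, and $y$ never decreases. Frozen agents never change their chores or labels. Hence at all times every light agent, active or frozen, has load at most $y+1$.

Suppose that at the end $i$ covers a light agent $h$. If $h$ is active, the loop stopped with $d_h\ge y\ge k+z$, which gives (ii) and (iii). Otherwise consider the iteration that froze $h$, and its value of $y$. If $i$ was active then, she had an arc to $h$ and so belonged to $Z$. Thus $i$ was frozen no later than $h$. If she is light, then $d_i\le y+1\le d_h+1$. If she is heavy, then $d_i\le z$. This proves (ii) and (iii).

A shift requires $z+1\le s\le a\le y<k+z$. Light loads start at most $a+1$ and rise only from values below $k+z$. Heavy loads start at least $\beta-1\ge z$ and fall only from values above $z$. This proves (iv).
\end{proof}

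Algorithm~\ref{alg:main} uses a positive floor only when $\beta>q$. Then $q<\Delta$, so the second part of~\eqref{eq:q} applies. The next lemma is where the golden ratio enters.

\begin{lemma}\label{lem:floor}
Let $\beta>q$ and $z=\lceil(k+\beta-1)/\varphi-k\rceil$. Then:
\begin{enumerate}
\item[(i)] $k+\beta-1\le\varphi(k+z)$;
\item[(ii)] $k+z-1\le\varphi(\beta-1)$;
\item[(iii)] $1\le z\le\beta-q\le2z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. Since $\beta-1\ge q>k/\varphi$ and $\varphi+1=\varphi^2$,
\[
k+z-1<\frac{k+\beta-1}{\varphi}\le\frac{(\varphi+1)(\beta-1)}{\varphi}=\varphi(\beta-1).
\]
For (iii), let $u=\beta-q\ge1$. The number being rounded up equals $(\beta-1-k/\varphi)/\varphi$. By~\eqref{eq:q} it lies in the interval $((u-1)/\varphi,\,u/\varphi]$. Hence $z\le u$ and $2z>u-1\ge0$. As $z$ is an integer, (iii) follows.
\end{proof}

\subsection{Fairness of the allocation}

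The first two outcomes of Lemma~\ref{lem:slots} are easy. In the first, $\mathsf{Balance}$ is not called and no bundle has two chores, so the allocation is EFX. In the second, there is a single group of level $0$, and the first paragraph of the proof of Lemma~\ref{lem:same} shows that the allocation is EFX. We therefore assume (i) and (ii) of Lemma~\ref{lem:slots}. They are unaffected by $\mathsf{Balance}$.

Let $\pi_h=kf_h+d_h$ if $h$ is unraised, and $\pi_h=kf_h$ if $h$ is raised. Every unraised agent $i$ has $c_i(\x_i)=\pi_i$, and $c_i(\x_h)\ge\pi_h$ for all $h$. Moreover, every agent $h$ of a group $G$ satisfies
\begin{equation}\label{eq:price}
\pi_h\ \ge\ kf^-_G+\ell_G-1 .
\end{equation}
This is clear unless $h$ is a heavy agent of an altered group. In that case Lemma~\ref{lem:balance}(iv) gives $\pi_h\ge(f+1)k+z>fk+a\ge fk+\beta-1$.

Call an ordered pair $(i,h)$ \emph{fair} if $i$ is EF1 and $\alpha$-EFX towards $h$. Each of the following conditions makes a pair fair.
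\begin{itemize}
\item[(E)] Agent $i$ is EFX towards $h$. This holds in particular if $c_i(\x_i)-1\le c_i(\x_h)$.
\item[(Q)] Agent $i$ is unraised and holds a filler, $c_i(\x_h)\ge k$, and $c_i(\x_i)\le c_i(\x_h)+q$.
\end{itemize}
Under (Q), dropping a filler removes the envy because $q\le k$. Dropping any chore leaves a cost of at most $c_i(\x_h)+q-1$, which is at most $\alpha\,c_i(\x_h)$ by~\eqref{eq:q}.

\begin{lemma}\label{lem:same}
If $\ell_i=\ell_h$, then $(i,h)$ is fair.
\end{lemma}
\begin{proof}
At level $0$ we have $|\x_i|\le|\x_h|+1$. A raised agent holds only chores that are small for her, and an unraised agent finds all chores large. Both satisfy (E).

Now let the level be $\beta\ge1$. If the group is unaltered and $f_i\le f_h$, then $d_i\le d_h+1$ gives (E). Three cases remain, all in the split group $K$.

\emph{Case 1: $K$ is altered and $i$ is light.} By Lemma~\ref{lem:balance}(iv), $c_i(\x_i)-1<(f+1)k+z$. If $h$ is heavy, then $\pi_h\ge(f+1)k+z$. If $h$ is light and not covered by $i$, then $c_i(\x_h)\ge fk+a+k-1\ge(f+1)k+z$. If $h$ is light and covered by $i$, then $d_i\le d_h+1$ by Lemma~\ref{lem:balance}(ii). So (E) holds in each subcase.

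In the other two cases $i$ is heavy. Then $c_i(\x_i)\le(f+1)k+a$ and $\pi_h\ge fk+a$, so $i$ is EF1 towards $h$.

\emph{Case 2: $K$ is altered and both agents are heavy.} Here
\begin{equation}\label{eq:heavy}
c_i(\x_i)\le(f+1)k+\beta\qquad\text{and}\qquad c_i(\x_h)\ge(f+1)k+z .
\end{equation}
If $\beta\le q$, this gives (Q). If $\beta>q$, then $f=0$, and Lemma~\ref{lem:floor}(i) shows that $i$ is $\varphi$-EFX towards $h$.

\emph{Case 3: $i$ is heavy and $h$ is light.} If $i$ does not cover $h$, then $c_i(\x_h)\ge fk+a+k-1$ and (E) holds. So assume that she does.

Suppose first that $\mathsf{Balance}(K,z)$ was run. If $d_i>z$, then Lemma~\ref{lem:balance}(iii) yields~\eqref{eq:heavy}, and we conclude as in Case 2. If $d_i\le z$ and $\beta\le q$, then $z=0$, so $\x_i$ consists of $f+1$ fillers and (E) holds. If $d_i\le z$ and $\beta>q$, then $f=0$, and Lemma~\ref{lem:floor}(ii) gives
\[
c_i(\x_i)-1\le k+z-1\le\varphi(\beta-1)\le\varphi\,c_i(\x_h).
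\]

If $\mathsf{Balance}$ was not run, then $f\ge1$ and $a\ge\beta-1\ge q>k/\varphi$. Hence $c_i(\x_h)\ge k+k/\varphi=\varphi k$, and $c_i(\x_i)\le c_i(\x_h)+k\le\varphi\,c_i(\x_h)$.
\end{proof}

\begin{lemma}\label{lem:down}
If $\ell_i>\ell_h$, then $(i,h)$ is fair.
\end{lemma}
\begin{proof}
Agent $i$ is unraised. Let $g\ge1$ be the largest filler count in her group, and let $g'$ be the smallest in the group of $h$. Lemma~\ref{lem:slots}(ii) gives $(g-1)q+\ell_i\le g'q+\ell_h-1$. In particular $g'\ge g$. Using~\eqref{eq:price} and $q\le k$,
\[
\pi_h\ \ge\ g'k+\ell_h-1\ \ge\ g'(k-q)+(g-1)q+\ell_i\ \ge\ gk+\ell_i-q .
\]
Since also $\pi_h\ge g'k$, we obtain
\begin{equation}\label{eq:down}
c_i(\x_h)\ \ge\ gk+\max\{0,\ \ell_i-q\}.
\end{equation}
If $i$ holds $g$ fillers, then $c_i(\x_i)\le gk+\ell_i$, and (Q) holds.

Otherwise $i$ is a light agent of $K$, with $g-1$ fillers. If $K$ is unaltered, then $d_i\le\ell_i\le k+\ell_i-q$. If $K$ is altered, then $d_i-1<k+z$, and $z\le\max\{0,\ell_i-q\}$ by Lemma~\ref{lem:floor}(iii). In both cases~\eqref{eq:down} gives (E).
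\end{proof}

\begin{lemma}\label{lem:up}
If $\ell_i<\ell_h$, then $(i,h)$ is fair.
\end{lemma}
\begin{proof}
If $i$ is unraised, every chore of $\x_h$ is large for her, by Lemma~\ref{lem:groups}(ii). If $i$ is raised, every chore of $\x_i$ is small for her. In either case, $|\x_i|\le|\x_h|+1$ implies (E).

Let $g$ be the largest filler count in the group of $i$, and let $g'$ be the smallest in the group of $h$. Lemma~\ref{lem:slots}(ii) gives
\begin{equation}\label{eq:up}
g\ \le\ g'+1+\Big\lfloor\frac{\ell_h-\ell_i}{q}\Big\rfloor\ \le\ g'+\ell_h-\ell_i ,
\end{equation}
where the second step uses $q\ge2$.

\emph{Case 1: $h$ is not a heavy agent of an altered group.} Then $|\x_h|\ge g'+\ell_h-1\ge g+\ell_i-1$. This gives (E) whenever $|\x_i|\le g+\ell_i$. The only agents who can exceed this size are light agents of an altered group. Suppose $i$ is one. Her group is not the top group, so $f\ge1$ by Lemma~\ref{lem:slots}(i), and therefore $z=0$. As $g=f+1$ and $\ell_i\ge1$,
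\[
c_i(\x_i)-1<gk\le(g+\ell_i-1)k\le c_i(\x_h).
\]

\emph{Case 2: $h$ is a heavy agent of the altered group $K$.} Now $g'=f$, $\ell_h=\beta$ and $|\x_h|\ge f+1+z$. Agent $i$ holds a filler, by Lemma~\ref{lem:slots}(i).

Suppose $\beta\le q$. If $\ell_i=0$, then~\eqref{eq:up} gives $|\x_i|\le g\le f+2$, and (E) holds. If $\ell_i\ge1$, then $i$ is unraised and~\eqref{eq:up} gives $g\le f+1$. So $c_i(\x_i)\le(f+1)k+q$, and (Q) holds.

Suppose $\beta>q$, so that $f=0$. Lemma~\ref{lem:slots}(ii) and Lemma~\ref{lem:floor}(iii) give
\[
(g-1)q+\ell_i\ \le\ \beta\ \le\ q+2z\ \le\ q(1+z).
\]
If $i$ is raised, then $|\x_i|-1\le g-1\le1+z\le|\x_h|$, and (E) holds. If $i$ is unraised, then $q\le k$ gives
\[
c_i(\x_i)-k\ \le\ (g-1)k+\ell_i\ \le\ \frac kq\big((g-1)q+\ell_i\big)\ \le\ k(1+z)\ \le\ c_i(\x_h).
\]
So $i$ is EF1 towards $h$. Since $z\ge1$, we have $c_i(\x_h)\ge2k$. Hence $c_i(\x_i)\le\frac32c_i(\x_h)\le\varphi\,c_i(\x_h)$.
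\end{proof}

\subsection{Summarizing the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:raised}, each raised agent can take her fillers from her own set $T_i$. The number of filled slots equals the number of fillers, and $\mathsf{Balance}$ preserves it. So the algorithm allocates every chore. Lemmas~\ref{lem:same}--\ref{lem:up} show that the allocation is EF1 and $\alpha$-EFX.

For efficiency, price every filler at $k$ and every other chore at $1$. Give weight $k$ to raised agents and weight $1$ to the others. An unraised agent finds every filler large, and she holds only fillers and chores that are small for her. A raised agent has weighted cost at least $k$ for every chore, and she holds only fillers that are small for her. Hence Lemma~\ref{lem:fpo} applies.

At most $n$ groups are raised, and each filling marks at most $m$ slots. Lemmas~\ref{lem:groups} and~\ref{lem:balance} bound the remaining work. The integers $q$ and $z$ are at most $\max\{2,m\}$ and can be found by comparisons, since a positive number $t$ is at most $\varphi$ exactly when $t^2\le t+1$. The running time is therefore strongly polynomial.
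\end{proof}

\subsection{Examples}

Both examples have $k=4$.

\paragraph{The floor is zero.} Take four agents and three sets $A$, $B$, $C$ of three chores each, with the following costs per chore.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $A$ & $B$ & $C$\\ \hline
Agents 1 and 2 & $k$ & $1$ & $k$\\ \hline
Agents 3 and 4 & $k$ & $k$ & $1$\\ \hline
\end{tabular}
\end{center}
The loads are $(2,1,2,1)$, there is a single group, and $\beta=q=2$. The fillers are the chores of $A$. Suppose agent 1 is the light agent. Agent 2 covers her, so one shift gives all of $B$ to agent 2 and leaves agent 1 with a single filler. These two agents are then frozen. Agent 3, who holds a filler and two chores of $C$, is $\frac54$-EFX towards agent 1. All other pairs satisfy EFX.

\paragraph{The floor is positive.} Take two agents, eight chores that are small for both, and one chore that is large for both. Now $\beta=4>q=3$ and $z=1$. One shift brings the light load to $5=k+z$, and the algorithm stops. The costs are $5$ and $7$, and the allocation is $\frac65$-EFX.

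\section{A lower bound}

The instance in the first example is the four-agent case of a construction of He and Tao~\cite{HT26}, who show that it has no EFX+PO allocation when $k>3$. We follow their argument and keep track of the factor.

\begin{theorem}\label{thm:lower}
Let $k>3$ and $\alpha<\min\{k/3,\,1+1/k\}$. In the instance above, every $\alpha$-EFX allocation is Pareto dominated.
\end{theorem}
\begin{proof}
Let $\x$ be $\alpha$-EFX, and consider an agent who holds a chore that is large for her. We use two observations.
\begin{enumerate}
\item[(a)] If she holds at least two chores, then every other bundle contains a chore that is large for her. Indeed, dropping her cheapest chore leaves a cost of at least $k>3\alpha$, and her small chores cost $3$ in total.
\item[(b)] If she holds at least three chores, then every other bundle has at least two chores. Indeed, dropping her cheapest chore leaves a cost of at least $k+1>\alpha k$.
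\end{enumerate}

We claim that every agent holds a chore that is large for her. Otherwise, by symmetry, assume $\x_1\subseteq B$. By (a), either $|\x_2|\le1$ or $\x_2\subseteq B$. In both cases agents 1 and 2 together hold at most four chores, at most one of them from $A$, and one of these agents holds at most one chore. So agent 3 or agent 4, say agent 3, holds at least three chores. By (b) none of them is large for her, so $\x_3=C$. Agent 4 then holds at least two chores of $A$, and she violates (a) towards agent 3. This proves the claim.

As there are nine chores, some agent holds at least three. By symmetry, let it be agent 1. By (b), every other agent holds at least two. So agent 1 has cost at least $k+2$, and the others have cost at least $k+1$.

Now give agent 1 one chore of $A$ and two of $B$. Give agent 2 one chore of $A$ and one of $B$. Give agent 3 one chore of $A$ and one of $C$, and give agent 4 the other two chores of $C$. The costs are $k+2$, $k+1$, $k+1$ and $2$, so this allocation dominates $\x$.
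\end{proof}

This instance has $\Delta=2$. For $k\ge(3+\sqrt{21})/2\approx3.792$, the bound of Theorem~\ref{thm:lower} equals $1+1/k$ and matches Theorem~\ref{thm:main}. At $k=(3+\sqrt{21})/2$ it equals $(3+\sqrt{21})/6>1.263$.

\section{Discussion}

For bivalued chores, EF1 and fractional Pareto optimality can be combined with an EFX factor of $\varphi$. The factor is close to $1$ when $k$ is large compared with the loads.

Two questions remain. The first is to find the best factor compatible with PO. Our algorithm fixes the initial light agents by a simple tie-breaking rule and raises groups only in decreasing order of level. Either choice might be improved, and it would be interesting to know whether the optimal factor tends to $1$ as $k$ grows, independently of $\Delta$.

The second is the question of Garg, Murhekar and Qin: does every bivalued instance have an exact EFX allocation? By the result of He and Tao, an algorithm for this problem must sometimes return an inefficient allocation, so it cannot rely on supporting prices alone.

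\end{document}
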